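\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\wh{\widehat}

\begin{document}

\title[Kimura diffusions with singular drift]{Weak well-posedness of Kimura diffusions with continuous coefficients and singular drift in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stochastic differential equations on $[0,\infty)^n\times\RR^m$ with the square-root degeneracy found in population genetics, and with a measurable drift that may grow like $x_j^{-q_j}$ near the face $\{x_j=0\}$. We prove existence, the strong Markov property, and uniqueness in law among all weak solutions when $q_j<\min\{1/2,b_j/a_{jj}\}$ on that face, where $b_j$ is the inward drift and $a$ is the normalized diffusion matrix. This range of exponents cannot be enlarged. The coefficients $a$ and $b$ need only be continuous, and $a$ may be any positive definite matrix field. Even without the singular drift, this removes the smallness condition on the cross terms in earlier uniqueness theorems, provided that the drift points strictly inward.
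\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kimura diffusions model the evolution of gene frequencies in a large population. Near a corner of the state space they take values in the closure of $S=S_{n,m}:=(0,\infty)^n\times\RR^m$, and the variance of each of the first $n$ coordinates vanishes linearly on the corresponding face. Writing $N:=n+m\geq1$ and $Z=(X,Y)$, we consider the equations
\begin{equation}
\label{eq:SDE}
\begin{aligned}
dX_i(t)&=\left(b_i(Z(t))+\sqrt{X_i(t)}\,g_i(Z(t))\right)dt+\sqrt{X_i(t)}\sum_{k=1}^{N}\sigma_{ik}(Z(t))\,dW_k(t),\\
dY_l(t)&=g_{n+l}(Z(t))\,dt+\sum_{k=1}^{N}\sigma_{n+l,k}(Z(t))\,dW_k(t),
\end{aligned}
\end{equation}
for $1\le i\le n$ and $1\le l\le m$. The matrix $a:=\frac12\sigma\sigma^*$ is continuous and positive definite, and $b$ is continuous. The vector field $g$ is only Borel measurable, and it may be unbounded near $\partial S$:
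\begin{equation}
\label{eq:Range}
|g(z)|\le K\Big(1+\sum_{j=1}^n x_j^{-q_j}\Big),\qquad 0<q_j<\min\Big\{\frac12,\frac{b_j}{a_{jj}}\Big\}\quad\text{on }\{x_j=0\}.
\end{equation}
Under a local form of these conditions, any two weak solutions with the same initial law have the same law (Theorem \ref{thm:Uniqueness}). With a growth condition at infinity, weak solutions exist and are strong Markov (Theorem \ref{thm:Existence}). At the upper endpoint of the range \eqref{eq:Range} there may be no solution at all (Theorem \ref{thm:Sharpness}).

\subsection{Outline of the article}

In \S\ref{sec:Model} we study \eqref{eq:SDE} with constant $\sigma$ and $b$, and with $g=0$. The coordinates $X_i$ are then correlated squared Bessel processes, so the transition density is not a product of one-dimensional kernels. We use a coupling in its place (Lemma \ref{lem:Coupling}). If two solutions start at points that differ only in $x_i$, a suitable reflection of the noise keeps all the other coordinates equal, and the probability that the solutions have not met by time $t$ is at most $C|x_i-x_i'|/t$. Combined with interior elliptic estimates, this controls all second derivatives of the resolvent up to the corners, in a weighted space which contains the singular drift (Propositions \ref{prop:Smooth} and \ref{prop:Rough}).

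In \S\ref{sec:Singular} we state and prove the main results. Lemma \ref{lem:Occupation} shows that suitable negative powers of $X_j$ are integrable along \emph{every} weak solution, so no Markov property or extra integrability has to be assumed. The singular drift and the oscillation of $a$ and $b$ are then treated together as a perturbation of the constant-coefficient operator. Girsanov's Theorem is not used, and it cannot reach the whole range \eqref{eq:Range} (Remark \ref{rmk:Girsanov}).

\subsection{Applications of the main results}

The Harnack inequality of Epstein and Pop \cite{EP_Harnack} relies on Kimura diffusions whose drift has logarithmic singularities. Such a drift satisfies \eqref{eq:Range} locally whenever $b_j>0$ on $\{x_j=0\}$. Hence these processes are characterized by their stochastic differential equation alone, and this remains true for continuous coefficients.

Taking $m=0$ and $g=0$, we obtain uniqueness for the martingale problem of
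\begin{equation}
\label{eq:BP_operator}
\sum_{i,j=1}^n\sqrt{x_ix_j}\,a_{ij}(x)u_{x_ix_j}+\sum_{i=1}^nb_i(x)u_{x_i}
\end{equation}
on $[0,\infty)^n$, for every continuous positive definite $a$ and every continuous $b$ with $b_i>0$ on $\{x_i=0\}$. This class includes super-Markov chains and systems of Cox--Ingersoll--Ross processes with state-dependent correlations.

\subsection{Comparison with previous research}

The closest result is that of Pop \cite[Theorems 3.4 and 3.8]{Pop}. She constructs a strong Markov solution of \eqref{eq:SDE} and proves that it is unique \emph{among Markov solutions}. Her coefficients belong to anisotropic H\"older spaces, the entries $a_{ik}$ with $k\ne i$ vanish on $\{x_i=0\}$, and the exponents $q_j$ all equal a number
\[
q<q_0:=\min\Big\{\frac14,\frac{b_0}{NK_1^2}\Big\},
\]
where $b_j\ge b_0>0$ on $\{x_j=0\}$ and $|\sigma_{kl}|\le K_1$. Her hypotheses imply ours, and $q_0$ is at most one half of the threshold in \eqref{eq:Range} (Remark \ref{rmk:Pop}). Thus we remove the Markov restriction, as was suggested might be possible in \cite[\S1.1]{Pop}. We also remove the H\"older continuity and the condition on the cross terms, and we reach the optimal exponent on each face separately.

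For the operator \eqref{eq:BP_operator}, Athreya, Barlow, Bass and Perkins \cite{ABBP} prove uniqueness when the coefficients are continuous, the drift is positive on the boundary, and $a$ is \emph{diagonal}. Theorem \ref{thm:Uniqueness} contains this statement. Bass and Perkins \cite{BP} allow off-diagonal entries subject to a \emph{smallness} condition, with coefficients in weighted H\"older spaces. We need neither of these two restrictions. On the other hand, \cite{BP}, like the theory of Kimura operators without singular drift in \cite{EM,EP_Transition,Pop}, allows $b_i$ to vanish on $\{x_i=0\}$. That case is not covered here.

Related analytic results include the Krylov--Safonov estimates of Zhang and Du \cite{ZD} for square-root diffusions in an orthant, the weighted $L^p$ theory of Dong and Phan \cite{DP} in a half-space, and the regularity theory for equations with monomial weights in \cite{CFPV}. We know of no earlier uniqueness theorem for \eqref{eq:BP_operator} with a general continuous positive definite $a$ when $n\geq2$.

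Several of our tools are borrowed. The scheme of perturbation and localization is that of Stroock and Varadhan \cite{SV}, also followed in \cite{ABBP,BP}. Reflection coupling of diffusions is due to Lindvall and Rogers \cite{LR}, and its use for gradient bounds goes back to Cranston \cite{Cranston}. Weighting interior estimates by the distance to the boundary is in the spirit of \cite{GH}. The test functions $x_j^{1-\gamma_j}$ in Lemma \ref{lem:Occupation} come from \cite[Lemma 3.6]{Pop}, and the shift of $x$ used to justify It\^o's formula follows \cite{FP}.

\subsection{Notations and conventions}
\label{subsec:Notation}

A \emph{weak solution} of \eqref{eq:SDE} is a continuous adapted process $\{Z(t)\}_{t\ge0}$ with values in $\bar S$, together with a Brownian motion $W$ on the same filtered probability space, such that the drift is a.s.\ locally integrable in time and \eqref{eq:SDE} holds. The function $g$ takes arbitrary finite values on $\partial S$. We set $0^{-q}:=\infty$ for $q>0$.

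Besides $(x,y)$, we use on $\bar S$ the coordinates $(r,y)$, where $r_i:=2\sqrt{x_i}$. The symbols $\partial_1,\dots,\partial_N$, $\nabla$ and $D^k$ always denote derivatives in $(r,y)$. The Euclidean distance $d(z,z')$, balls, and Lebesgue measure also refer to $(r,y)$. Since $\sqrt{x_i}\,u_{x_i}=\partial_iu$ and $x_iu_{x_ix_i}=\partial_i^2u-r_i^{-1}\partial_iu$, the generator of \eqref{eq:SDE} is given on $S$ by
\begin{equation}
\label{eq:L}
Lu=\sum_{k,l=1}^Na_{kl}\partial_k\partial_lu+\sum_{i=1}^n\frac{2b_i-a_{ii}}{r_i}\partial_iu+g\cdot\nabla u .
\end{equation}

We use the classical elliptic theory on balls \cite{GT} and the following three facts.
\begin{enumerate}
\item[(F1)] For Borel coefficients on $\RR^N$, the laws of weak solutions are exactly the solutions of the local martingale problem. If there is a unique such law $\PP^z$ for every starting point $z$, then $z\mapsto\PP^z$ is measurable, the only solution with initial law $\mu$ is $\int\PP^z\mu(dz)$, and the family $\{\PP^z\}$ is strong Markov \cite[Theorems 21.7, 21.10 and 21.11]{Kallenberg}. This applies on $\bar S$ after extending the drift and diffusion coefficients by zero, because a solution of the extended equation is constant on any time interval that it spends outside $\bar S$.
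\item[(F2)] If $b$, $g$ and $\sigma$ are bounded and continuous on $\bar S$, and $b_i\geq0$ on $\{x_i=0\}$, then \eqref{eq:SDE} has a weak solution from every point of $\bar S$ \cite[Proposition 2.2]{Pop}.
\item[(F3)] Let $p>N$. Suppose that an It\^o process $Z$ has bounded coefficients and uniformly nondegenerate diffusion until its exit time $\tau$ from a bounded smooth domain $O\subset\RR^N$. Then $\EE\int_0^{\tau\wedge T}|f(Z(t))|\,dt\le C\|f\|_{L^p(O)}$, and It\^o's formula holds up to time $\tau$ for functions in $W^{2,p}(O)$ \cite[Chapter 2, \S\S2 and 10]{Krylov}.
\end{enumerate}

\section{Kimura diffusions with constant coefficients}
\label{sec:Model}

Fix an invertible $N\times N$ matrix $\wh\sigma$ with rows $\wh\sigma_k$, and a vector $\wh b\in(0,\infty)^n$. Let $\wh a:=\frac12\wh\sigma\wh\sigma^*$ and $\beta_j:=\wh b_j/\wh a_{jj}$. This section concerns the equation
\begin{equation}
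\label{eq:Model}
d\wh X_i(t)=\wh b_i\,dt+\sqrt{\wh X_i(t)}\,\wh\sigma_i\cdot dW(t),\qquad d\wh Y_l(t)=\wh\sigma_{n+l}\cdot dW(t).
\end{equation}
Each $2\wh X_i/\wh a_{ii}$ is a squared Bessel process of dimension $2\beta_i$. Hence \eqref{eq:Model} has a pathwise unique strong solution $\wh Z$, which is strong Markov, and $\wh X_i(t)$ is nondecreasing in its initial value. If $\wh X_i(0)=0$, then $\wh X_i(t)/(\wh a_{ii}t)$ has the Gamma law with shape $\beta_i$; see \cite[\S\S IX.3 and XI.1]{RY}. We write $P_t$ for the semigroup and $\wh L$ for the generator, which is \eqref{eq:L} with $(a,b,g)=(\wh a,\wh b,0)$.

We define the function spaces in \S\ref{subsec:Spaces}, estimate the process in \S\ref{subsec:Coupling}, and solve $(\lambda-\wh L)u=f$ in \S\ref{subsec:Resolvent}.

\subsection{Weighted spaces}
\label{subsec:Spaces}

Fix exponents $q_j$ and $\gamma_j$, and then $\eps\in(0,1)$, such that
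\begin{equation}
\label{eq:Exponents}
0<q_j<\gamma_j<\min\{1/2,\beta_j\},\qquad \frac{q_j}{\gamma_j}+\frac{\eps}{2\gamma_k}\le1,\qquad\forall\,j,k=1,\dots,n.
\end{equation}
Constants $C$ in this section depend only on $n$, $m$, $\wh\sigma$, $\wh b$ and these exponents. Define
\[
\rho:=\min\{1,r_1,\dots,r_n\},\qquad \Lambda:=\max\{1,r_1^{-2q_1},\dots,r_n^{-2q_n}\},\qquad V:=\rho^{-\eps}\Lambda,
\]
and let $\theta:=2\max_j\gamma_j<1$. (When $n=0$, the three weights equal $1$ and we take $\theta=0$.) By \eqref{eq:Exponents} we have $\eps+2q_j\le\theta$ and
\begin{equation}
\label{eq:V_bound}
1\le V\le\max\{1,r_1^{-2\gamma_1},\dots,r_n^{-2\gamma_n}\}\le\rho^{-\theta}.
\end{equation}
For $s>0$, let $z\vee s$ be the point obtained from $z$ by replacing each $r_i$ with $r_i\vee s$, and put $V_s(z):=V(z\vee s)$. Because $\rho(z\vee s)\ge s\wedge1$ and $\Lambda(z\vee s)\le\Lambda(z)$,
\begin{equation}
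\label{eq:V_decay}
V_s\le V,\qquad V_s\le\Big(\frac{\rho}{s\wedge1}\Big)^{\eps}V,\qquad V_s\le(s\wedge1)^{-\theta}.
\end{equation}
The relations $r_i\vee s\le(1+|r_i-r_i'|/s)(r_i'\vee s)$ and $r_i^{-1}=(r_i\vee s)^{-1}\max\{1,s/r_i\}$ give
\begin{equation}
\label{eq:V_slow}
V_s(z')\le\Big(1+\frac{d(z,z')}{s}\Big)V_s(z),\qquad V(r,y)\le V_s(r,y)\,V(r/s,y/s).
\end{equation}

For $z\in S$, let $B_z$ be the open ball with center $z$ and radius $\rho(z)/2$. On $B_z$, each of $r_i$, $\rho$, $V$ and $V_s$ is within a factor $2$ of its value at $z$. In particular, when a ball contained in $B_z$ is dilated to unit size, $\wh L$ becomes a multiple of an operator with principal part $\wh a$ whose other coefficients are bounded in every $C^k$, uniformly in the ball and in $z$. The classical elliptic estimates therefore hold on these balls in scale-invariant form.

Set $p:=N+1$. We let $\cX$ be the Banach space of functions $f\in L^p_{\rm loc}(S)$ for which
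\[
\|f\|_{\cX}:=\sup_{z\in S}\frac1{V(z)}\Big(\frac1{|B_z|}\int_{B_z}|f|^p\Big)^{1/p}<\infty.
\]
If $|f|\le V$, then $\|f\|_\cX\le2$.

\subsection{Moment bounds and coupling}
\label{subsec:Coupling}

\begin{lem}[Moments of the weight]
\label{lem:Moments}
There is $p_0>1$ such that, for all $z\in\bar S$, $t>0$ and $k\ge1$,
\[
\EE^z\big[V_{\sqrt t}(\wh Z(t))^k\big]^{1/k}\le C_kV_{\sqrt t}(z),\qquad \EE^z\big[V(\wh Z(t))^{p_0}\big]^{1/p_0}\le CV_{\sqrt t}(z).
\]
In particular, $\wh Z(t)\in S$ a.s.
\end{lem}

\begin{proof}
The Burkholder--Davis--Gundy and Gronwall inequalities give $\EE^z|\wh X_i(1)-x_i|^k\le C_k(1+x_i)^{k/2}$. Since $|\sqrt{x'}-\sqrt x|\le\min\{|x'-x|^{1/2},|x'-x|/\sqrt x\}$, all moments of $d(z,\wh Z(1))$ are bounded uniformly in $z$. Comparison with the solution started at $0$ shows that $\sup_z\EE^z[\wh X_j(1)^{-\gamma}]<\infty$ for $0<\gamma<\beta_j$. By \eqref{eq:V_bound}, there is then $p_1>1$ with $\sup_z\EE^z[V(\wh Z(1))^{p_1}]<\infty$.

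Equation \eqref{eq:Model} is invariant under $(r,y,t)\mapsto(r/s,y/s,t/s^2)$. Taking $s=\sqrt t$, the first assertion follows from the first inequality in \eqref{eq:V_slow}. The second follows, for any $p_0\in(1,p_1)$, from the first assertion, the second inequality in \eqref{eq:V_slow}, and H\"older's inequality.
\end{proof}

The next lemma is the reason why the correlations need not be small.

\begin{lem}[Coupling in one coordinate]
\label{lem:Coupling}
Let $z,z'\in\bar S$ differ only in the coordinate $x_i$. There are solutions $\wh Z$ and $\wh Z'$ of \eqref{eq:Model} on a common probability space, started at $z$ and $z'$, such that
\[
\PP\big(\wh Z(t)\ne\wh Z'(t)\big)\le C\,\frac{|x_i-x_i'|}{t},\qquad\forall\,t>0.
\]
\end{lem}

\begin{proof}
Assume that $x_i'>x_i$. Choose a unit vector $\nu$ orthogonal to all rows $\wh\sigma_k$ with $k\ne i$. Since $\wh\sigma$ is invertible, $c:=\wh\sigma_i\cdot\nu\ne0$. Let $\wh Z$ be driven by $W$, and let $\wh Z'$ be driven by $W-2(\nu\cdot W)\nu$ until the first time $\tau$ at which $\wh X_i'=\wh X_i$, and by the increments of $W$ afterwards. The process driving $\wh Z'$ is a Brownian motion by L\'evy's theorem. The reflection does not change $\wh\sigma_k\cdot W$ for $k\neq i$. By pathwise uniqueness, the two solutions agree at all times in every coordinate other than the $i$-th, and they agree entirely from time $\tau$ on.

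Before $\tau$, the difference $\Delta:=\wh X_i'-\wh X_i$ is positive and satisfies
\[
d\Delta=\Big(\sqrt{\wh X_i'}-\sqrt{\wh X_i}\Big)(\wh\sigma_i-c\nu)\cdot dW-c\Big(\sqrt{\wh X_i'}+\sqrt{\wh X_i}\Big)\nu\cdot dW .
\]
The vectors $\wh\sigma_i-c\nu$ and $\nu$ are orthogonal. Hence $\Delta$ is a nonnegative local martingale with $d\langle\Delta\rangle(s)\ge c^2\Delta(s)\,ds$. The function
\[
\psi(s,\xi):=1-\exp\Big(-\frac{2\xi}{c^2(t-s)}\Big),\qquad 0\le s<t,\quad\xi\ge0,
\]
is bounded, is concave in $\xi$, and solves $\psi_s+\frac12c^2\xi\psi_{\xi\xi}=0$. So $\psi(s,\Delta(s))$ is a nonnegative supermartingale on $[0,t)$. It tends to $1$ on $\{\tau>t\}$ as $s\uparrow t$. Fatou's lemma gives $\PP(\tau>t)\le\psi(0,\Delta(0))\le2\Delta(0)/(c^2t)$.
\end{proof}

\subsection{Estimates for the resolvent}
\label{subsec:Resolvent}

We first treat smooth data.

\begin{prop}[Pointwise estimates]
\label{prop:Smooth}
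Let $\lambda\in[1,2]$, and let $f\in C^\infty(S)$ satisfy $|D^kf|\le\rho^{-k}V$ for $k=0,1,2$. Then $u:=\int_0^\infty e^{-\lambda t}P_tf\,dt$ belongs to $C^\infty(S)$, solves $(\lambda-\wh L)u=f$, and satisfies
\begin{equation}
\label{eq:Smooth}
|u|+|\nabla u|\le C,\qquad|D^2u|+\sum_{i=1}^n\frac{|\partial_iu|}{r_i}\le CV\quad\text{on }S.
\end{equation}
\end{prop}

\begin{proof}
After checking the equation, we estimate in turn the differences of $u$ in the variable $r_i$, the derivative $\partial_iu$, and the full Hessian.

\setcounter{step}{0}
\begin{step}[The equation]
Lemma \ref{lem:Moments} gives $|P_tf|\le CV_{\sqrt t}\le C(t\wedge1)^{-\theta/2}$, so $|u|\le C$. Two solutions of \eqref{eq:Model} driven by the same Brownian motion are ordered in each coordinate, so they satisfy $\EE|\wh X_i(t)-\wh X_i'(t)|=|x_i-x_i'|$. Thus $\wh Z(t)$ is continuous in probability as a function of its starting point. Since $f(\wh Z(t))$ is bounded in $L^{p_0}$, the functions $P_tf$ and $u$ are continuous.

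If $\tau$ is the exit time from a ball $B$ with $\bar B\subset S$, the strong Markov property gives
\[
u(z)=\EE^z\Big[e^{-\lambda\tau}u(\wh Z(\tau))+\int_0^\tau e^{-\lambda t}f(\wh Z(t))\,dt\Big],\qquad z\in B.
\]
By It\^o's formula, the right-hand side is the classical solution of the Dirichlet problem for $(\lambda-\wh L)v=f$ in $B$ with boundary values $u$, which exists by \cite[Theorem 6.13]{GT}. Hence $u$ is smooth in $S$ and solves the equation.
\end{step}

\begin{step}[Differences]
Fix $z^0\in S$ and $i\le n$. Write $B:=B_{z^0}$, $\rho_0:=\rho(z^0)$, $V_0:=V(z^0)$ and $h:=r_i^0\rho_0$, so that $h\ge\rho_0^2$. We claim that
\begin{equation}
\label{eq:Difference}
|u(z)-u(z')|\le ChV_0\quad\text{whenever $z,z'\in B$ differ only in the $i$-th coordinate.}
\end{equation}
For such points, $|x_i-x_i'|=|r_i-r_i'|(r_i+r_i')/4\le h$. With the coupling of Lemma \ref{lem:Coupling},
\[
|P_{2t}f(z)-P_{2t}f(z')|\le C\,\EE\Big[\big(V_{\sqrt t}(\wh Z(t))+V_{\sqrt t}(\wh Z'(t))\big)\one_{\{\wh Z(t)\ne\wh Z'(t)\}}\Big].
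\]
By H\"older's inequality and Lemma \ref{lem:Moments} with $k=4/\eps$, it follows that
\[
|u(z)-u(z')|\le C\int_0^\infty e^{-2t}V_{\sqrt t}(z^0)\min\{1,h/t\}^{1-\eps/4}\,dt .
\]
The integral over $(0,h)$ is at most $hV_0$. For $t\ge h$, \eqref{eq:V_decay} gives
\[
e^{-2t}V_{\sqrt t}(z^0)\le e^{-2t}(t\vee1)^{\eps/2}(\rho_0^2/t)^{\eps/2}V_0\le(h/t)^{\eps/2}V_0.
\]
So the remaining integral is at most $V_0\int_h^\infty(h/t)^{1+\eps/4}dt=4hV_0/\eps$. This proves \eqref{eq:Difference}.
\end{step}

\begin{step}[Normal derivatives]
With $c_i:=2\wh b_i-\wh a_{ii}$, the function $v:=\partial_iu$ solves $(\lambda+c_ir_i^{-2}-\wh L)v=\partial_if$. For any ball $B(z,R)\subseteq B$, the interior Schauder estimate \cite[Corollary 6.3]{GT} and the bounds on $f$ give
\begin{equation}
\label{eq:Schauder}
\sup_{B(z,R/2)}\big(R|\nabla v|+R^2|D^2v|\big)\le C\sup_{B(z,R)}|v|+C\rho_0V_0 .
\end{equation}
For $z\in B$, let $R=R(z)$ be half the distance from $z$ to $\partial B$. Put $M:=\sup_BR|v|$, which is finite because $\bar B\subset S$. Then $|v|\le2M/R$ on $B(z,R)$. Let $\eta\in(0,1/2)$, and compare $v(z)$ with the difference quotient of $u$ in $r_i$ with step $\eta R$. By \eqref{eq:Difference} and \eqref{eq:Schauder},
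\[
|v(z)|\le\frac{ChV_0}{\eta R}+\eta R\sup_{B(z,R/2)}|\nabla v|\le\frac{ChV_0}{\eta R}+\frac{C\eta M}{R}+C\rho_0V_0 .
\]
Multiplying by $R$ yields $M\le C\eta^{-1}hV_0+C\eta M$. Choosing $\eta$ small, we obtain $M\le ChV_0$. Since $R(z^0)=\rho_0/4$, this shows that $|v(z^0)|\le Cr_i^0V_0$. The point $z^0$ was arbitrary, and a second use of \eqref{eq:Schauder} now gives
\begin{equation}
\label{eq:Normal}
|\partial_iu|\le Cr_iV,\qquad|D^2\partial_iu|\le Cr_i\rho^{-2}V\quad\text{on }S,\qquad\forall\,i=1,\dots,n.
\end{equation}
\end{step}

\begin{step}[The Hessian and the gradient]
On $\{\rho=1\}$, the bound $|\nabla u|+|D^2u|\le C$ follows from $|u|\le C$ and the interior Schauder estimate. Let $\rho(z)<1$. The path $s\mapsto z\vee s$, for $s\in[\rho(z),1]$, joins $z$ to $\{\rho=1\}$. The coordinates that move at the parameter $s$ are those equal to $s$, and $\rho(z\vee s)=s$. Hence \eqref{eq:Normal} and \eqref{eq:V_decay} give
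\[
|D^2u(z)|\le C+C\int_{\rho(z)}^1V_s(z)\,\frac{ds}s\le C+CV(z)\int_{\rho(z)}^1\Big(\frac{\rho(z)}s\Big)^\eps\frac{ds}s\le CV(z).
\]
Integrating this bound along the same path, we get $|\nabla u(z)|\le C+C\int_0^1s^{-\theta}ds\le C$.
\end{step}
All the estimates in \eqref{eq:Smooth} are now proved.
\end{proof}

General data in $\cX$ are reduced to smooth data by solving the equation on small balls.

\begin{prop}[Solvability in $\cX$]
\label{prop:Rough}
For $\lambda\in[1,2]$, there is a linear map $G_\lambda:\cX\to W^{2,p}_{\rm loc}(S)$ such that $(\lambda-\wh L)G_\lambda f=f$ a.e. If $\|f\|_\cX\le1$, then $G_\lambda f=u_1+u_2$, where $u_2\in C^\infty(S)$ satisfies \eqref{eq:Smooth}, and
\begin{equation}
\label{eq:Rough}
|u_1|\le C\rho^2V,\qquad|\nabla u_1|\le C\rho V,\qquad\|D^2u_1\|_\cX\le C.
\end{equation}
Consequently, for every $f\in\cX$, the function $u=G_\lambda f$ extends continuously to $\bar S$, and
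\begin{equation}
\label{eq:Maximal}
\sup_S\big(|u|+|\nabla u|\big)+\|D^2u\|_\cX+\sum_{i=1}^n\|r_i^{-1}\partial_iu\|_\cX\le C\|f\|_\cX .
\end{equation}
\end{prop}

\begin{proof}
Choose a maximal family of points $z^k\in S$ such that the balls $B(z^k,\rho(z^k)/40)$ are disjoint. Write $B_k:=B_{z^k}$ and $\rho_k:=\rho(z^k)$, and let $tB_k$ be the concentric dilate of $B_k$. Since $\rho$ is $1$-Lipschitz, the balls $\frac14B_k$ cover $S$, and each ball $B_z$ meets at most $C$ of the $B_k$, all with $\rho_k/\rho(z)\in[1/3,3]$. Fix a Borel partition $\{A_k\}$ of $S$ with $A_k\subseteq\frac14B_k$. Fix also $\chi_k\in C_c^\infty(\frac34B_k)$ with $\chi_k=1$ on $\frac12B_k$ and $|D^l\chi_k|\le C_l\rho_k^{-l}$.

Let $\|f\|_\cX\le1$, and let $v_k\in W^{2,p}(B_k)\cap W_0^{1,p}(B_k)$ solve $(\lambda-\wh L)v_k=f\one_{A_k}$. The $L^p$ theory \cite[Theorems 9.1, 9.13 and 9.15]{GT}, rescaled, and the embedding $W^{2,p}\subset C^1$ give
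\[
\rho_k^{-2}\sup_{B_k}|v_k|+\rho_k^{-1}\sup_{B_k}|\nabla v_k|+\Big(\frac1{|B_k|}\int_{B_k}|D^2v_k|^p\Big)^{1/p}\le CV(z^k).
\]
Thus $u_1:=\sum_k\chi_kv_k$ satisfies \eqref{eq:Rough}. Moreover, $(\lambda-\wh L)u_1=f-\tilde f$, where
\[
\tilde f:=\sum_k\big(2\,\wh a\nabla\chi_k\cdot\nabla v_k+v_k\wh L\chi_k\big).
\]
The $k$-th term is supported in $\frac34B_k\setminus\frac12B_k$, and $v_k$ solves the homogeneous equation outside $\frac14B_k$. Interior estimates show that $v_k$ is smooth near that support, with $|D^lv_k|\le C\rho_k^{2-l}V(z^k)$ there for $l\le3$. Hence $\tilde f\in C^\infty(S)$ and $|D^l\tilde f|\le C\rho^{-l}V$ for $l\le2$. Proposition \ref{prop:Smooth} applies to $u_2:=\int_0^\infty e^{-\lambda t}P_t\tilde f\,dt$, and $G_\lambda f:=u_1+u_2$ is linear in $f$ and solves the equation.

Estimate \eqref{eq:Maximal} follows because $\rho V\le1$ and $\rho\le r_i$. Both $u_1$ and $u_2$ are Lipschitz in $(r,y)$, so they extend continuously to $\bar S$, with $u_1=0$ on $\partial S$.
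\end{proof}

\section{Kimura diffusions with singular drift}
\label{sec:Singular}

We return to equation \eqref{eq:SDE}. We prove uniqueness in \S\ref{subsec:Uniqueness}, existence and the strong Markov property in \S\ref{subsec:Existence}, and the optimality of the exponents in \S\ref{subsec:Sharpness}.

\subsection{Uniqueness of weak solutions}
\label{subsec:Uniqueness}

Uniqueness requires only local hypotheses.

\begin{assump}[Local properties of the coefficients]
\label{assump:Local}
The functions $\sigma$ and $g$ are Borel measurable on $\bar S$, and the following hold.
\begin{enumerate}
\item[1.] The functions $b$ and $a=\frac12\sigma\sigma^*$ are continuous on $\bar S$, and $a(z)$ is positive definite for every $z\in\bar S$.
\item[2.] For every $z^0\in\bar S$, with $I:=\{j:x_j^0=0\}$, there are a constant $K$ and exponents
\[
0<q_j<\min\Big\{\frac12,\frac{b_j(z^0)}{a_{jj}(z^0)}\Big\},\qquad j\in I,
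\]
such that $|g(z)|\le K\big(1+\sum_{j\in I}x_j^{-q_j}\big)$ for all $z\in S$ in a neighborhood of $z^0$.
\end{enumerate}
\end{assump}

\begin{thm}[Uniqueness in law]
\label{thm:Uniqueness}
Under Assumption \ref{assump:Local}, any two weak solutions of \eqref{eq:SDE} with the same initial law have the same law. Every weak solution spends zero time on $\partial S$, a.s.
\end{thm}

The proof needs an occupation estimate, a well-posedness result for almost constant coefficients, and a localization lemma. The difficulty in the first of these is that the definition of a weak solution makes $\sqrt{X_j}\,g_j$ integrable, but not $g_j$. We deal with this by induction on the number of degenerate coordinates, and so we state the estimate for general semimartingales.

\begin{lem}[Occupation estimate]
\label{lem:Occupation}
Let $K>0$, $\kappa\in(0,1]$ and $0<q_j<\gamma_j<1/2$. Let $T>0$ be a constant and $\tau_0\le\tau_1\le T$ be stopping times. Suppose that $X_1,\dots,X_n$ are nonnegative continuous semimartingales such that, on $[\tau_0,\tau_1)$,
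\[
dX_j=\big(b_j(t)+\sqrt{X_j}\,g_j(t)\big)dt+dM_j,\qquad d\langle M_j\rangle=2a_j(t)X_j\,dt.
\]
Here $M_j$ is a local martingale, and $a_j,b_j,g_j$ are real-valued progressively measurable processes which satisfy, on $[\tau_0,\tau_1)$,
\[
0\le a_j\le K,\qquad b_j-\gamma_ja_j\ge\kappa\ \text{ whenever }X_j\le\kappa,\qquad|g_j|\le K\Big(1+\sum_{k=1}^nX_k^{-q_k}\Big).
\]
Then $H:=\sum_jX_j^{-\gamma_j}$ satisfies $\EE\int_{\tau_0}^{\tau_1}H\,dt\le C(1+T)$, where $C$ depends only on $n$, $K$, $\kappa$ and the exponents.
\end{lem}

\begin{proof}
There is nothing to prove when $n=0$. Assume the lemma for $n-1$ processes.

\setcounter{step}{0}
\begin{step}[Integrability away from the corner]
Fix $k$ and $c>0$. By continuity, $\{t\in[\tau_0,\tau_1):X_k(t)\ge c\}$ is a.s.\ covered by finitely many of the successive stochastic intervals that begin when $X_k\ge c$ and end when $X_k\le c/2$ or at $\tau_1$. On each of them $X_k\ge c/2$, so the other $n-1$ processes satisfy the hypotheses with a larger $K$. By induction,
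\begin{equation}
\label{eq:Away}
\int_{\tau_0}^{\tau_1}H\,\one_{\{\max_kX_k\ge c\}}\,dt<\infty\quad\text{a.s.},\qquad\forall\,c>0.
\end{equation}
\end{step}

\begin{step}[A test function]
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\kappa/2]$ and to $0$ on $[\kappa,\infty)$. Put $\psi_j(x):=\int_0^xs^{-\gamma_j}\chi(s)\,ds$. For $\eta\geq0$, let
\[
\Phi_\eta:=\sum_j\psi_j(X_j+\eta),\qquad H_\eta:=\sum_j(X_j+\eta)^{-\gamma_j}.
\]
The processes $\Phi_\eta$ are bounded uniformly in $\eta$, and they converge uniformly to $\Phi_0$ as $\eta\downarrow0$. For $\eta>0$, their martingale parts have bounded quadratic variation on $[\tau_0,\tau_1]$. Writing $\xi:=X_j+\eta$, the drift of $\psi_j(\xi)$ is
\[
\chi(\xi)\xi^{-\gamma_j}\Big(b_j-\gamma_ja_j\frac{X_j}{\xi}\Big)+a_jX_j\xi^{-\gamma_j}\chi'(\xi)+\chi(\xi)\xi^{-\gamma_j}\sqrt{X_j}\,g_j .
\]
The first two terms add up to at least $\kappa\xi^{-\gamma_j}-C$. The last is at most $|g_j|\one_{\{X\ne0\}}$ in absolute value, because $\gamma_j<1/2$. Since $q_k<\gamma_k$, Young's inequality gives $\sum_j|g_j|\le\frac\kappa2H+C$. Therefore the drift of $\Phi_\eta$ is bounded from below by
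\begin{equation}
\label{eq:Drift}
\kappa H_\eta-\frac\kappa2H\one_{\{X\ne0\}}-C .
\end{equation}
\end{step}

\begin{step}[Removal of the corner]
Let $c>0$, and let $F$ be a smooth convex function with $F=0$ on $(-\infty,2c]$ and $F'=1$ on $[3c,\infty)$. For small $\eta$ we have $0\le F'(\Phi_\eta)\le\one_{\{\Phi_0\ge c\}}$. Define
\[
\zeta_l:=\tau_1\wedge\inf\Big\{t\ge\tau_0:\int_{\tau_0}^tH\one_{\{\Phi_0\ge c\}}\,ds\ge l\Big\}.
\]
By \eqref{eq:Away}, the integral here is finite and continuous on $[\tau_0,\tau_1]$. So it is at most $l$ at time $\zeta_l$, and $\zeta_l\uparrow\tau_1$. It\^o's formula for $F(\Phi_\eta)$, the convexity of $F$, and \eqref{eq:Drift} give
\[
\EE\int_{\tau_0}^{\zeta_l}F'(\Phi_\eta)\Big(\kappa H_\eta-\frac\kappa2H\Big)dt\le C(1+T),
\]
with $C$ independent of $c$, $l$ and $\eta$. Since $H_\eta\le H$, dominated convergence applies as $\eta\downarrow0$, and it yields $\EE\int_{\tau_0}^{\zeta_l}H\one_{\{\Phi_0\ge3c\}}dt\le C(1+T)$. Letting $l\to\infty$ and then $c\downarrow0$, we get
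\[
\EE\int_{\tau_0}^{\tau_1}H\one_{\{X\ne0\}}\,dt\le C(1+T).
\]
With this bound, It\^o's formula for $\Phi_\eta$ itself and \eqref{eq:Drift} give $\EE\int_{\tau_0}^{\tau_1}H_\eta\,dt\le C(1+T)$.
\end{step}
The lemma follows by monotone convergence as $\eta\downarrow0$.
\end{proof}

\begin{prop}[Almost constant coefficients]
\label{prop:Perturbation}
Let $\wh a$, $\wh b$ and the exponents \eqref{eq:Exponents} be as in \S\ref{sec:Model}. There is $\delta\in(0,1)$ with the following property. Suppose that $\sigma$ and $g$ are Borel measurable, that $a$ and $b$ are continuous, that $g$ vanishes outside a bounded set, and that
\begin{equation}
\label{eq:Small}
|a-\wh a|+|b-\wh b|\le\delta,\qquad|g|\le\delta\Lambda\quad\text{on }S.
\end{equation}
Then, for every $z\in\bar S$, equation \eqref{eq:SDE} has a weak solution started at $z$, and its law is unique. The solution spends zero time on $\partial S$.
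\end{prop}

\begin{proof}
For small $\delta$, the matrix $a$ is uniformly elliptic and $b_j-\gamma_ja_{jj}$ is bounded below by a positive constant. By Lemma \ref{lem:Occupation} and \eqref{eq:V_bound}, every weak solution, with any initial law, spends zero time on $\partial S$ and satisfies
\begin{equation}
\label{eq:V_integrable}
\EE\int_0^TV(Z(t))\,dt\le C(1+T),\qquad\forall\,T>0.
\end{equation}
In particular the values of $g$ on $\partial S$ do not matter, and we take them to be $0$.

\setcounter{step}{0}
\begin{step}[The resolvent equation]
By \eqref{eq:L}, \eqref{eq:Small} and \eqref{eq:Maximal}, the operator $(L-\wh L)G_\lambda$ has norm at most $C\delta$ on $\cX$, for all $\lambda\in[1,2]$. We require that $C\delta\le1/2$. For a bounded Borel function $f$, set
\[
u:=G_\lambda\big(\mathrm{Id}-(L-\wh L)G_\lambda\big)^{-1}f .
\]
Then $(\lambda-L)u=f$ a.e.\ in $S$, and $\sup|u|\le C\|f\|_\cX$.
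\end{step}

\begin{step}[Stochastic representation]
We show that every weak solution satisfies
\begin{equation}
\label{eq:Representation}
\EE\int_0^\infty e^{-\lambda t}f(Z(t))\,dt=\EE\,u(Z(0)).
\end{equation}
In this step, constants may depend on $f$. Write $u=u_1+u_2$ as in Proposition \ref{prop:Rough}. By \eqref{eq:Smooth} we have $|Lu_2|\le CV$. The equation then gives the pointwise bound $|Lu_1|=|\lambda u-f-Lu_2|\le CV$ a.e.

For $\eta\in(0,1)$, choose $\chi_\eta\in C_c^\infty(S)$ such that $|D^k\chi_\eta|\le C\rho^{-k}$ for $k\le2$, and such that $\chi_\eta=1$ on any given compact subset of $S$ once $\eta$ is small. A product of fixed cut-off functions of $r_1/\eta,\dots,r_n/\eta$ and of $(\eta r,\eta y)$ has these properties. For $z=(x,y)$, let $z_\eta:=(x_1+\eta,\dots,x_n+\eta,y)$, and put
\[
u_2^\eta(z):=u_2(z_\eta),\qquad u^\eta:=\chi_\eta u_1+u_2^\eta .
\]
Since $|g|\le\rho^{-1}$, we have $|L\chi_\eta|\le C\rho^{-2}$, and \eqref{eq:Rough} gives $|L(\chi_\eta u_1)|\le CV$ a.e. Let $\vartheta_k:=\sqrt{x_k/(x_k+\eta)}$ for $k\le n$, and $\vartheta_k:=1$ for $k>n$. The chain rule gives
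\[
Lu_2^\eta(z)=\sum_{k,l}a_{kl}\vartheta_k\vartheta_l(\partial_k\partial_lu_2)(z_\eta)+\sum_{i\le n}(2b_i-a_{ii}\vartheta_i^2)\Big(\frac{\partial_iu_2}{r_i}\Big)(z_\eta)+\sum_kg_k\vartheta_k(\partial_ku_2)(z_\eta),
\]
with $a$, $b$ and $g$ evaluated at $z$. By \eqref{eq:Smooth} and $V(z_\eta)\le V(z)$, this is at most $CV(z)$ in absolute value. Altogether, uniformly in $\eta$,
\[
|u^\eta|+|\nabla u^\eta|\le C,\qquad|Lu^\eta|\le CV\quad\text{a.e.\ in }S.
\]
As $\eta\downarrow0$, we have $u^\eta\to u$ on $\bar S$ and $Lu^\eta\to Lu$ a.e.\ in $S$.

The function $u_2^\eta$ is smooth in $(x,y)$ near $\bar S$, so the classical It\^o formula applies to it. On compact subsets of $S$, equation \eqref{eq:SDE} is nondegenerate with bounded coefficients. Apply (F3) between the successive visits of $Z$ to a compact subset of $S$ and its exits from a slightly larger domain; there are finitely many such passages before time $T$. It follows that $Z$ spends zero time in Lebesgue null subsets of $S$, and that It\^o's formula holds for $\chi_\eta u_1$. The stochastic integrals have bounded integrands, and so
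\[
\EE\,u^\eta(Z(0))=e^{-\lambda T}\EE\,u^\eta(Z(T))+\EE\int_0^Te^{-\lambda t}(\lambda-L)u^\eta(Z(t))\,dt .
\]
By \eqref{eq:V_integrable} we may let $\eta\downarrow0$ under the expectations. Letting $T\to\infty$ then gives \eqref{eq:Representation}.
\end{step}

\begin{step}[Uniqueness]
Let $f$ be bounded and continuous. By \eqref{eq:Representation}, the initial law determines the Laplace transform of $t\mapsto\EE f(Z(t))$ on $[1,2]$, and hence on $(0,\infty)$ by analyticity. So it determines the law of $Z(t)$ for each $t$.

Suppose that two solutions have the same joint law at times $t_1<\dots<t_k$. Multiply both probability measures by the same bounded density, depending only on the positions at these times. Under the new measures, the processes shifted by $t_k$ are weak solutions with equal initial laws, so their laws agree at any later time. Thus the original solutions have the same joint law at $t_1<\dots<t_k<t_{k+1}$. Uniqueness follows by induction on $k$.
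\end{step}

\begin{step}[Existence]
Since $|g|\le\rho^\eps V$, we have $\|g\one_{\{\rho<\eta\}}\|_\cX\le C\eta^\eps$. For functions supported in a fixed compact subset of $S$, the norm of $\cX$ is dominated by the $L^p$ norm. Hence there are $g^k\in C_c(S;\RR^N)$ converging to $g$ in $\cX$ and a.e. After a radial truncation, $|g^k|\le\delta\Lambda$. By (F2), there is a weak solution $Z^k$ started at $z$ for the coefficients $b$, $g^k$ and $(2a)^{1/2}$. Denote its generator by $L^k$. These coefficients satisfy \eqref{eq:Small}, so Steps 1 and 2 give
\begin{equation}
\label{eq:Krylov}
\EE\int_0^\infty e^{-t}|f(Z^k(t))|\,dt\le C\|f\|_\cX
\end{equation}
for bounded Borel $f$, with $C$ independent of $k$ and $f$.

Because $\Lambda\le\rho^{-1}$, we have $|g^k|^{1+\eps}\le V$. The $g^k$ are supported in a fixed bounded set. By \eqref{eq:V_integrable} and H\"older's inequality, the finite-variation parts of the $Z^k$ are bounded in probability in $C^{\eps/(1+\eps)}([0,T])$, and $\EE X_i^k(t)$ is bounded for $t\le T$, uniformly in $k$. Doob's inequality shows that $\sup_{t\le T}|Z^k(t)|$ is bounded in probability. The diffusion coefficients are locally bounded, so the martingale parts are tight by Kolmogorov's criterion, applied after stopping. Hence a subsequence of $Z^k$ converges in law to a continuous process $Z$ with values in $\bar S$.

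Estimate \eqref{eq:Krylov} passes to $Z$ for $f\in C_c(S)$. In particular, the expected occupation measure of $Z$ is absolutely continuous on $S$. Applying this estimate to $|g^k-g^l|$, and letting $k\to\infty$ with Fatou's lemma, we obtain
\begin{equation}
\label{eq:Limit}
\EE\int_0^\infty e^{-t}|g-g^l|(Z(t))\,dt\le C\|g-g^l\|_\cX .
\end{equation}
Thus $g(Z)$ is a.s.\ locally integrable. Let $\varphi\in C_c^\infty(\RR^N)$ be a function of $(x,y)$, let $s<t$, and let $\Xi$ be a bounded continuous functional of the path up to time $s$. Since $|L^k\varphi-L^l\varphi|\le C_\varphi|g^k-g^l|$, estimate \eqref{eq:Krylov} gives
\[
\Big|\EE\Big[\Xi(Z^k)\Big(\varphi(Z^k(t))-\varphi(Z^k(s))-\int_s^tL^l\varphi(Z^k(t'))\,dt'\Big)\Big]\Big|\le C'\|g^k-g^l\|_\cX,
\]
with $C'$ independent of $k$ and $l$. The function $L^l\varphi$ is bounded and continuous on $\bar S$, so we may let $k\to\infty$. We then let $l\to\infty$, using \eqref{eq:Limit}. This shows that $Z$ solves the martingale problem associated to \eqref{eq:SDE}.
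\end{step}
By (F1), the law of $Z$ is that of a weak solution.
\end{proof}

\begin{lem}[Local well-posedness]
\label{lem:Local}
Under Assumption \ref{assump:Local}, each $z^0\in\bar S$ has a bounded neighborhood in $\bar S$ all of whose relatively open subsets $U$ have the following property. For every $z\in U$, equation \eqref{eq:SDE}, started at $z$ and stopped on leaving $U$, has a solution, with a unique law $Q_U^z$. The map $z\mapsto Q_U^z$ is measurable, and any stopped solution with initial law $\mu$ on $U$ has law $\int Q_U^z\,\mu(dz)$. Before leaving $U$, the solution spends zero time on $\partial S$.
\end{lem}

\begin{proof}
Let $I$ and $q_j$ be as in Assumption \ref{assump:Local}, and relabel the coordinates so that $I=\{1,\dots,n'\}$. For small $\ell\in(0,1)$, use $\ell^{-1}(r-r^0,y-y^0)$ as new coordinates near $z^0$, and $t/\ell^2$ as the new time. We regard the first $n'$ new coordinates as the variables $\tilde r_j$ of $\bar S_{n',N-n'}$, so that $\tilde x_j=x_j/\ell^2$, and all the others as the variables $\tilde y$. Since $x_j^0>0$ for $j\notin I$, the map $(x,y)\mapsto(\tilde x,\tilde y)$ is a smooth diffeomorphism near $z^0$. By It\^o's formula, it transforms \eqref{eq:SDE} into an equation of the same form, with the same $\sigma$ and $b_1,\dots,b_{n'}$, and with $g$ replaced by
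\[
\tilde g_k=\ell\Big(g_k+\frac{2b_k-a_{kk}}{r_k}\Big)\quad\text{if }n'<k\le n,\qquad\tilde g_k=\ell g_k\quad\text{otherwise}.
\]
Let $\delta$ be given by Proposition \ref{prop:Perturbation} for $\wh a=a(z^0)$, $\wh b=(b_j(z^0))_{j\in I}$ and the exponents $q_j$, with any choice of $\gamma_j$ and $\eps$ satisfying \eqref{eq:Exponents}. At interior points of the state space in the closed unit ball of the new coordinates,
\[
|\tilde g|\le C\ell\Big(1+\sum_{j\in I}(\ell\tilde r_j)^{-2q_j}\Big)\le C\Big(\ell+\sum_{j\in I}\ell^{1-2q_j}\Big)\Lambda(\tilde r).
\]
Because $q_j<1/2$, and $a$ and $b$ are continuous, \eqref{eq:Small} holds on this ball if $\ell$ is small. Outside the ball, set $\tilde g=0$, and extend $\sigma$ and $b$ by composing with the radial projection onto the ball. Proposition \ref{prop:Perturbation} and (F1) apply to the extended equation.

Let $U$ be a relatively open subset of the open unit ball. Stopping the solutions of the extended equation on leaving $U$ gives the laws $Q_U^z$. Conversely, any stopped solution can be continued after its exit time, using the measurable family of laws of the extended equation, to a solution of that equation; this is the usual concatenation \cite[\S6.1]{SV}. Its law is therefore the stated mixture.
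\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Uniqueness}]
Choose a countable, locally finite cover $\{U_k\}$ of $\bar S$ by sets as in Lemma \ref{lem:Local}, and a relatively open cover $\{U_k'\}$ with $\overline{U_k'}\subset U_k$. Let $U(z):=U_k$, where $k$ is the least index with $z\in U_k'$. For a continuous path $Z$, define
\begin{equation}
\label{eq:Times}
\tau_0:=0,\qquad\tau_{l+1}:=(\tau_l+1)\wedge\inf\{t\ge\tau_l:Z(t)\notin U(Z(\tau_l))\},\qquad\tau_\infty:=\lim_{l\to\infty}\tau_l .
\end{equation}
A compact set meets only finitely many $U_k$, and each $\overline{U_k'}$ is at a positive distance from $\bar S\setminus U_k$. Consequently,
\begin{equation}
\label{eq:No_limit}
\text{if $\tau_\infty<\infty$, then $Z(t)$ has no limit in $\bar S$ as $t\uparrow\tau_\infty$.}
\end{equation}
In particular, $\tau_\infty=\infty$ for any weak solution $Z$.

Let $A$ be an event of positive probability, determined by $Z(\cdot\wedge\tau_l)$, on which $U(Z(\tau_l))$ is a fixed set $U$. Conditionally on $A$, the process $Z(\tau_l+\cdot)$ is a weak solution. Lemma \ref{lem:Local} therefore shows that, given $Z(\cdot\wedge\tau_l)$, the process $Z(\tau_l+\cdot)$ stopped on leaving $U(z)$ has law $Q^z_{U(z)}$, where $z=Z(\tau_l)$. By induction, the initial law determines the law of $Z(\cdot\wedge\tau_l)$ for every $l$, and hence the law of $Z$. The assertion about $\partial S$ holds on each interval $[\tau_l,\tau_{l+1}]$, by the same lemma.
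\end{proof}

\subsection{Existence and the strong Markov property}
\label{subsec:Existence}

The next assumption serves only to exclude explosion.

\begin{assump}[Behavior of the coefficients at infinity]
\label{assump:Global}
There are $K>0$, $\kappa\in(0,1]$ and $q_1,\dots,q_n\in(0,1/2)$ such that, for all $z\in S$,
\[
|\sigma(z)|\le K,\qquad|b(z)|\le K(1+|x|+|y|),\qquad|g(z)|\le K\Big(1+\sum_{j=1}^nx_j^{-q_j}\Big),
\]
and $b_j(z)-q_ja_{jj}(z)\ge\kappa$ whenever $x_j\le\kappa$.
\end{assump}

\begin{rmk}[Relation to the hypotheses of \cite{Pop}]
\label{rmk:Pop}
The equation in \cite{Pop} is \eqref{eq:SDE} with $g_i=\sum_jf_{ij}h_{ij}(x_j)$ and $g_{n+l}=e_l+\sum_jf_{n+l,j}h_{n+l,j}(x_j)$. There $b$, $e$, $f$ and $\sigma$ are bounded and $|h_{ij}(s)|\le K_0s^{-q}$; we take versions of $f$ and $h$ for which these bounds hold everywhere. The H\"older and ellipticity conditions of \cite{Pop} make $a$ continuous and positive definite, and $b$ uniformly continuous. Since $a_{jj}\le NK_1^2/2$, we have
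\[
q_0\le\frac12\min\Big\{\frac12,\frac{b_j}{a_{jj}}\Big\}\quad\text{on }\{x_j=0\}.
\]
For $q<q_0$ we also have $qa_{jj}\le b_0/2$, so $b_j-qa_{jj}\ge b_0/4$ in a uniform neighborhood of this face. Thus \cite[Assumption 3.1]{Pop} implies Assumptions \ref{assump:Local} and \ref{assump:Global}.
\end{rmk}

\begin{thm}[Existence and the strong Markov property]
\label{thm:Existence}
Under Assumptions \ref{assump:Local} and \ref{assump:Global}, equation \eqref{eq:SDE} has a weak solution started at any $z\in\bar S$. Its law $\PP^z$ is unique, the map $z\mapsto\PP^z$ is measurable, and the family $\{\PP^z\}_{z\in\bar S}$ is strong Markov.
\end{thm}

\begin{proof}
Concatenate the laws $Q^z_{U(z)}$ along the times \eqref{eq:Times}. This gives a continuous process $Z$ on $[0,\tau_\infty)$ which solves \eqref{eq:SDE} up to each $\tau_l$. We must show that $\tau_\infty=\infty$ a.s.

Since $a$ is bounded, there are $\gamma_j\in(q_j,1/2)$ such that $b_j-\gamma_ja_{jj}\ge\kappa/2$ whenever $x_j\le\kappa$. Lemma \ref{lem:Occupation} applies on $[0,T\wedge\tau_l]$ with a constant independent of $l$, and so
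\[
\EE\int_0^{T\wedge\tau_\infty}|g(Z(t))|\,dt<\infty .
\]
By Assumption \ref{assump:Global}, the process $\log(1+|X|^2+|Y|^2)$ has drift at most $C(1+|g(Z)|)$, and its quadratic variation grows at a bounded rate. Hence $Z$ is a.s.\ bounded on $[0,T\wedge\tau_\infty)$. On this interval, the drift of $Z$ is therefore integrable and the quadratic variation of $Z$ is finite. So $Z(t)$ converges a.s.\ as $t\uparrow T\wedge\tau_\infty$, and \eqref{eq:No_limit} gives $\tau_\infty>T$ a.s.

As $T$ is arbitrary, $Z$ is a weak solution. The other assertions follow from Theorem \ref{thm:Uniqueness} and (F1).
\end{proof}

\subsection{Optimality of the range of exponents}
\label{subsec:Sharpness}

Both terms in the minimum in \eqref{eq:Range} are needed, even when $\sigma$ and $b$ are constant.

\begin{thm}[Nonexistence at the endpoint]
\label{thm:Sharpness}
Let $n=m=1$, $\sigma\equiv\sqrt2\,\mathrm{Id}$ and $b\equiv\beta>0$, so that $b_1/a_{11}=\beta$. For every $q\ge\min\{1/2,\beta\}$, there is a function $g$, smooth on $S$ and satisfying $|g|\le K(1+x^{-q})$ there, such that \eqref{eq:SDE} has no weak solution started at the origin.
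\end{thm}

\begin{proof}
Suppose first that $q\ge1/2$, and take $g=(-(\beta+1)x^{-1/2},0)$ on $S$. A solution would satisfy
\[
dX=\big(\beta\one_{\{X=0\}}-\one_{\{X>0\}}\big)dt+\sqrt{2X}\,dW_1 .
\]
By It\^o's formula, $X^2$ is a nonnegative local martingale started at $0$, so $X\equiv0$. The equation then reads $dX=\beta\,dt$, a contradiction.

Suppose now that $\beta\le q<1/2$, and take $g=(0,x^{-\beta})$ on $S$. For a solution we would have $dX=\beta\,dt+\sqrt{2X}\,dW_1$, and $A(t):=\int_0^tX^{-\beta}\one_{\{X>0\}}\,ds$ would be finite. This contradicts a classical property of squared Bessel processes, for which we include a proof. The time $\tau:=\inf\{t:A(t)\vee X(t)\ge1\}$ is a.s.\ positive. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\eta\in(0,1)$, set
\[
\psi_\eta(x):=\int_0^xs^{-\beta}\chi\Big(\frac{\log(s/\eta^2)}{|\log\eta|}\Big)ds .
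\]
This function is smooth, vanishes on $[0,\eta^2]$, and satisfies $x\psi_\eta''+\beta\psi_\eta'\le C|\log\eta|^{-1}x^{-\beta}$ for $x>0$. Hence $\EE\,\psi_\eta(X(t\wedge\tau))\le C/|\log\eta|$. Letting $\eta\downarrow0$, Fatou's lemma gives $X(t\wedge\tau)=0$ a.s. This is impossible for $t>0$, because $\EE X(t\wedge\tau)=\beta\,\EE[t\wedge\tau]>0$.
\end{proof}

\begin{rmk}[The reach of Girsanov's Theorem]
\label{rmk:Girsanov}
In the same setting, let $\beta/2\le q<\min\{1/2,\beta\}$ and $g=(0,x^{-q})$. Theorem \ref{thm:Existence} applies. However, $\beta\le2q<1$, and the last argument, which is valid for all $\beta<1$, shows that $\int_0^t|g(Z(s))|^2ds$ is not a.s.\ finite when $X(0)=0$ and $t>0$. The Girsanov density that would add or remove this drift is therefore not defined.
\end{rmk}

\end{document}
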